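\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Observation}{Observation}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Enclosing Every Pair of Points in a Disk\\ with Two Ninths of the Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danzer and Stach\'o proved that four points stab any set of pairwise intersecting disks, so some point lies in a quarter of the disks. Neumann-Lara and Urrutia (1988) posed the problem in which points and disks trade places: given $n$ points in the plane, find two of them such that every disk containing both contains many of the points. Since 1989 the number that can be guaranteed has been known to lie between roughly $n/4.73$ and $n/4$, and Urrutia conjectured that the answer is again a quarter. We disprove this conjecture. For every $n$ we construct $n$ points, any two of which lie in a disk with at most $\lceil 2n/9\rceil+1$ of the points. The bound is exact for all $n\le 22$ and for all multiples of nine up to $90$. A dual construction shows that the four-point theorem fails when the stabbing points must be taken from a given set, even if every two disks share a point of that set.
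\end{abstract}

\section{Introduction}

Let $S$ be a set of $n\ge2$ points in the plane in general position, that is, with no three on a line and no four on a circle. The \emph{depth} of a pair $p,q\in S$ is the least number of points of $S$ in a closed disk that contains $p$ and $q$. The points $p$ and $q$ are counted as well. We denote by $f(n)$ the largest integer such that every such set $S$ has a pair of depth at least $f(n)$.

The problem of determining $f(n)$ is a dual of the problem of stabbing pairwise intersecting disks. By a theorem of Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho}, such disks can always be stabbed by four points. Har-Peled et al.~\cite{HarPeled} found five stabbing points in linear time, and Carmi, Katz and Morin~\cite{CKM} gave a new proof of the theorem that finds four in linear time. In particular, if every two of $n$ disks share a point, then some point lies in at least $n/4$ of the disks. Exchanging the roles of points and disks gives the following statement: if every two of $n$ points share a disk of a given family, then some disk of the family contains at least about $n/4$ of the points. This says that $f(n)$ is at least about $n/4$.

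The study of $f(n)$ was begun by Neumann-Lara and Urrutia~\cite{NU}, who proved that $f(n)\ge (n-2)/60$. The constant was improved by B\'ar\'any et al.~\cite{BSSU}, by Hayward, Rappaport and Wenger~\cite{HRW}, and by Hayward~\cite{Hayward}. By 1989 it was known that
\[
\Bigl(\frac12-\frac1{\sqrt{12}}\Bigr)n-O(1)\ \le\ f(n)\ \le\ \Bigl\lceil \frac n4\Bigr\rceil+1 .
\]
The lower bound, about $n/4.73$, is due to Edelsbrunner, Hasan, Seidel and Shen~\cite{EHSS}, and the upper bound is from~\cite{HRW}. Urrutia conjectured that the upper bound is right up to an additive constant; see~\cite{Urrutia,RV}. Ramos and Via\~na~\cite{RV} reproved the lower bound in a two-sided form, and proposed a stronger conjecture about points in convex position in $\mathbb R^3$. Claverol, Huemer and Mart\'inez-Moraian~\cite{CHM} studied further variants. To our knowledge, neither of the two constants has been improved since 1989.

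In this paper we show that the conjecture is false.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a set of $n$ points in general position in the plane in which every pair has depth at most $\lceil 2n/9\rceil+1$. That is,
\[
f(n)\le \Bigl\lceil \frac{2n}{9}\Bigr\rceil+1 .
\]
Equality holds for all $2\le n\le 22$, and for $n=9k$ with $1\le k\le 10$.
\end{theorem}

Lifting the points to a paraboloid gives $n$ points in convex position in $\mathbb R^3$, any two of which lie in a halfspace with at most $\lceil 2n/9\rceil+1$ of the points. So the constant $1/4$ also fails in the setting of Ramos and Via\~na.

The same idea has a consequence for stabbing. The four-point theorem allows the stabbing points to be placed anywhere. Suppose instead that they must be taken from a given set $P$, and that $P$ witnesses all the pairwise intersections. Then four points do not suffice, and there need not even be a point of $P$ in a quarter of the disks.

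\begin{theorem}\label{thm:stab}
For every $k\ge1$ there are a set $D$ of $9k$ disks and a finite set $P$ of points in the plane, such that every two disks of $D$ share a point of $P$, and every point of $P$ lies in exactly $2k+1$ disks of $D$. In particular, for $k\ge5$, no four points of $P$ stab $D$.
\end{theorem}

Both constructions start from six objects with small integer coordinates, and both can be checked by hand. As a warmup, we first use our method to recover the bound of a quarter. The use of a few clusters of points arranged along arcs goes back to~\cite{HRW}. The ratio $9/2$ has appeared before in a related topological setting: Esperet, Gon\c{c}alves and Labourel~\cite{EGL} constructed about $9k/2$ pairwise touching, non-crossing curves with at most $k$ through any point. Here it is attained by points and genuine disks.

We do not improve the lower bound. The cases of equality in Theorem~\ref{thm:main} come from comparing our construction with the counting argument of~\cite{EHSS,RV}, which we include in exact form. Thus $f(n)/n$ lies asymptotically between $0.2113\ldots$ and $0.2222\ldots$, and more than two thirds of the previous gap is closed. It remains open whether $2/9$ is the true constant.

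\section{The Setup and Preliminaries}

All disks are closed and bounded. For a point $s$ and a vector $w\neq0$, let
\[
d(s,w)=\{q:\ g(s,w;q)\le 0\},\qquad\text{where}\quad g(s,w;q)=|q-s|^2-\ip{q-s}{w}.
\]
This is the disk whose diameter is the segment from $s$ to $s+w$. The line through $s$ perpendicular to $w$ meets it only at $s$.

A \emph{pattern} consists of a finite set of points, called \emph{sites}, and, for each site $s$, a nonempty finite set $W(s)$ of nonzero vectors, such that
\begin{enumerate}
\item the vectors in $W(s)$ are scalar multiples of one another, and
\item $g(s,w;t)\ne0$ for every $w\in W(s)$ and every site $t\ne s$.
\end{enumerate}
For $w\in W(s)$, the set $T(s,w)$ of all sites $t$ with $g(s,w;t)<0$ is called a \emph{target} of $s$. Notice that $s\notin T(s,w)$. A pattern is \emph{complete} if every site lies in some target, and, for any two distinct sites, either one of them lies in a target of the other, or they lie in a common target.

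The next lemma turns a pattern into a point set. The weight of a site is not charged to its own targets, and this is the source of all the savings below.

\begin{lemma}\label{lem:blow}
Assign a nonnegative integer weight $m(s)$ to each site $s$ of a complete pattern, so that every target has total weight at most $h$. Then there is a set of $\sum_s m(s)$ points in general position in which every pair has depth at most $h+1$.
\end{lemma}

\begin{proof}
For each site $s$, choose a unit vector $e_s$ perpendicular to all the vectors in $W(s)$. For $\varepsilon>0$, replace $s$ by the cluster
\[
C_s=\{s+j\varepsilon e_s:\ 1\le j\le m(s)\},
\]
and let $S$ be the union of the clusters. They are disjoint when $\varepsilon$ is small.

Consider a disk $d(p,w)$ with $p\in C_s\cup\{s\}$ and $w\in W(s)$. It contains no point of $C_s\setminus\{p\}$, since $C_s$ lies on the line through $p$ perpendicular to $w$. If $q\in C_t$ with $t\ne s$, then $g(p,w;q)$ tends to $g(s,w;t)\neq0$ as $\varepsilon\to0$. There are finitely many such quantities, so we can fix $\varepsilon$ such that each has the sign of its limit. The points of $S\setminus\{p\}$ in $d(p,w)$ are then exactly those of the clusters $C_t$ with $t\in T(s,w)$. Hence $d(p,w)$ contains at most $h+1$ points of $S$.

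Now let $p\in C_s$ and $q\in C_t$ be distinct points. By completeness, one of the following cases applies, possibly after exchanging $p$ and $q$.

\noindent\textbf{Case 1:} $t\in T(s,w)$ for some $w\in W(s)$. Then $d(p,w)$ contains $p$ and $q$.

\noindent\textbf{Case 2:} $s,t\in T(r,w)$ for some site $r$ and some $w\in W(r)$. This includes the case $s=t$. Then $d(r,w)$ contains $p$ and $q$.

Finally, enlarge each of these finitely many disks slightly, so that it contains the same points of $S$ as before and has none on its boundary. A sufficiently small perturbation of $S$ into general position now changes no containment.
\end{proof}

\paragraph{Symmetric setting.}
In Sections~\ref{sec:construction} and~\ref{sec:correct} we identify the Euclidean plane with
\[
\Pi=\{\xi=(\xi_0,\xi_1,\xi_2)\in\mathbb R^3:\ \xi_0+\xi_1+\xi_2=0\},
\]
with the inner product of $\mathbb R^3$. The map $\rho(\xi_0,\xi_1,\xi_2)=(\xi_2,\xi_0,\xi_1)$ is a rotation of $\Pi$ by $120^\circ$. The index $i$ is always taken modulo $3$. Whenever we specify a point or a vector $x_0$, we write $x_i$ for $\rho^i(x_0)$.

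\section{Enclosing with a Quarter of the Points}\label{sec:warm}

In this section we show that $f(n)\le\lceil n/4\rceil+1$, which is the bound of~\cite{HRW}. Take the four sites
\[
a=(-4,-1),\qquad b=(4,-1),\qquad c=(0,2),\qquad o=(0,0)
\]
in $\mathbb R^2$. The following table lists the vectors $w\in W(s)$, the values $g(s,w;t)$, and the resulting targets.
\[
\begin{array}{cc|rrrr|c}
s & w & t=a & t=b & t=c & t=o & T(s,w)\\ \hline
o & (5,0)    & 37 & -3  & 4  & 0  & \{b\}\\
o & (-5,0)   & -3 & 37  & 4  & 0  & \{a\}\\
c & (3,-3)   & 28 & 4   & 0  & -2 & \{o\}\\
c & (-27,27) & -2 & 214 & 0  & 58 & \{a\}\\
a & (9,-20)  & 0  & -8  & 49 & 1  & \{b\}\\
b & (0,9)    & 64 & 0   & -2 & 8  & \{c\}
\end{array}
\]
The six rows account for the six pairs of sites, and every site lies in a target. So this is a complete pattern. Give every site the weight $h=\lceil n/4\rceil$, apply Lemma~\ref{lem:blow}, and delete points until $n$ remain. Deleting points does not increase the depth of any pair.

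\section{Enclosing with Two Ninths --- The Construction}\label{sec:construction}

\subsection{Outline and Intuition}

In Section~\ref{sec:warm} every target is a single site. A complete pattern of this kind cannot have five sites, since their Delaunay graph would be $K_5$. To do better we need targets with several sites, and those sites must have smaller weights.

We use three \emph{heavy} sites $a_0,a_1,a_2$ of weight $2k$ and three \emph{light} sites $b_0,b_1,b_2$ of weight $k$. Each target is either one heavy site or two light sites. Every target thus weighs $2k$, while the total weight is $9k$. A heavy site has two disks, on opposite sides of a common tangent. One contains the next heavy site, and the other contains two light sites. The third light site reaches this heavy site with a disk of its own.

The heavy sites form an equilateral triangle, and the light sites form a concentric one of about half the size. The inner triangle is slightly turned. Without this turn, the sites $a_0,a_2,b_2,b_0$ would be the vertices of an isosceles trapezoid. They would then lie on a circle, and no disk could contain $b_0$ and $a_2$ while avoiding both $a_0$ and $b_2$.

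For Theorem~\ref{thm:stab} we use the same containment relations, with six disks in place of the six sites and nine points in place of the nine disks.

\subsection{The Points}\label{sec:points}

Assume the symmetric setting, and set
\[
a_0=(10,-5,-5),\qquad b_0=(5,-3,-2),\qquad x_0=(-9,-11,20),\qquad y_0=(0,-18,18).
\]
The sites are $a_0,a_1,a_2,b_0,b_1,b_2$, and their vectors are
\[
W(a_i)=\{x_i,\,-16x_i\},\qquad W(b_i)=\{y_i\}.
\]

\subsection{The Disks}\label{sec:disks}

Again assume the symmetric setting. Let $A_i=\{\xi\in\Pi:\alpha_i(\xi)\le0\}$ and $B_i=\{\xi\in\Pi:\beta_i(\xi)\le0\}$, where
\[
\alpha_i(\xi)=|\xi|^2-72\xi_i+178,\qquad \beta_i(\xi)=|\xi|^2+2\xi_i-2\xi_{i+1}-48 .
\]
These are disks. Indeed, $A_0$ has center $(24,-12,-12)$ and squared radius $686$, and $B_0$ has center $(-1,1,0)$ and squared radius $50$. Moreover, $\rho(A_i)=A_{i+1}$ and $\rho(B_i)=B_{i+1}$. We also use the nine points $u_i,v_i,z_i$ given by
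\[
u_0=(5,6,-11),\qquad v_0=(3,2,-5),\qquad z_0=(-6,1,5).
\]

\section{Correctness}\label{sec:correct}

We prove the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:upper}, its cases of equality in Section~\ref{sec:equal}, and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. The observations that we use are collected in Section~\ref{sec:obs}.

\subsection{Proof of the Upper Bound}\label{sec:upper}

\begin{claim}\label{cl:pattern}
The sites and vectors of Section~\ref{sec:points} form a complete pattern, whose targets are
\[
T(a_i,x_i)=\{b_i,b_{i+2}\},\qquad T(a_i,-16x_i)=\{a_{i+1}\},\qquad T(b_i,y_i)=\{a_{i+2}\}.
\]
\end{claim}

\begin{proof}
By rotational symmetry it is enough to compute the targets for $i=0$. The remaining sites are
\[
a_1=(-5,10,-5),\quad a_2=(-5,-5,10),\quad b_1=(-2,5,-3),\quad b_2=(-3,-2,5).
\]
A site $t$ belongs to $T(s,w)$ exactly when $\ip{t-s}{w}>|t-s|^2$. The entries for which this happens are shown in bold. For $s=a_0$ we have
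\[
\begin{array}{c|c|r|r|r}
t & t-a_0 & |t-a_0|^2 & \ip{t-a_0}{x_0} & \ip{t-a_0}{-16x_0}\\ \hline
a_1 & (-15,15,0) & 450 & -30 & \mathbf{480}\\
a_2 & (-15,0,15) & 450 & 435 & -6960\\
b_0 & (-5,2,3)   & 38  & \mathbf{83} & -1328\\
b_1 & (-12,10,2) & 248 & 38 & -608\\
b_2 & (-13,3,10) & 278 & \mathbf{284} & -4544
\end{array}
\]
and for $s=b_0$ we have
\[
\begin{array}{c|c|r|r}
t & t-b_0 & |t-b_0|^2 & \ip{t-b_0}{y_0}\\ \hline
a_0 & (5,-2,-3)   & 38  & -18\\
a_1 & (-10,13,-3) & 278 & -288\\
a_2 & (-10,-2,12) & 248 & \mathbf{252}\\
b_1 & (-7,8,-1)   & 114 & -162\\
b_2 & (-8,1,7)    & 114 & 108
\end{array}
\]
No inner product equals the squared distance in its row. So we have a pattern, and its targets are as stated.

Every site lies in a target. For two distinct sites there are three cases.
\begin{enumerate}
\item Both are heavy. They are then $a_i$ and $a_{i+1}$ for some $i$, and $a_{i+1}\in T(a_i,-16x_i)$.
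\item Both are light. They are then $b_i$ and $b_{i+2}$ for some $i$, and both lie in $T(a_i,x_i)$.
\item One is $a_i$ and the other is light. If the light site is $b_i$ or $b_{i+2}$, then it lies in $T(a_i,x_i)$. If it is $b_{i+1}$, then $a_i=a_{i+3}\in T(b_{i+1},y_{i+1})$.
\end{enumerate}
Hence the pattern is complete.
\end{proof}

Let $h=\lceil 2n/9\rceil$. Give each heavy site the weight $h$, and give the light sites the weights $\lfloor h/2\rfloor$, $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$. By Claim~\ref{cl:pattern}, every target has weight at most $h$. The total weight is
\[
4h+\lfloor h/2\rfloor=\lfloor 9h/2\rfloor\ge n .
\]
Apply Lemma~\ref{lem:blow} and delete points until $n$ remain. Every pair in the resulting set has depth at most $h+1$, so $f(n)\le\lceil 2n/9\rceil+1$.

\subsection{Proof of the Cases of Equality}\label{sec:equal}

The following lemma is the lower bound of~\cite{EHSS} in exact form. The argument is essentially that of~\cite{RV}.

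\begin{lemma}\label{lem:lower}
Let $S$ be a set of $n$ points in general position, and let $j$ be an integer with $1\le j\le (n-1)/2$. If every pair of points of $S$ has depth at most $j+1$, then
\[
n(n-1)\le 6j(n-1-j).
\]
\end{lemma}

\begin{proof}
Fix $p,q\in S$, and move the center of a circle through $p$ and $q$ along their entire bisector. Each of the other $n-2$ points crosses the circle exactly once, and no two cross at the same time. Let $N_0,\dots,N_{n-2}$ be the numbers of points strictly inside the circle before, between and after the crossings. Consecutive numbers differ by $1$, and $N_{n-2}=n-2-N_0$. Therefore
\[
N_0,\ N_1,\ \dots,\ N_{n-2},\ \ n-2-N_1,\ \dots,\ n-2-N_{n-2}
\]
is a closed walk on the integers with steps $\pm1$.

By Observation~\ref{obs:shrink}, some disk with $p$ and $q$ on its boundary contains at most $j-1$ other points. This remains true if we move its center slightly along the bisector. So one of the numbers $N_0,\dots,N_{n-2}$ is at most $j-1$. The walk then also visits a value of at least $n-1-j\ge j$, and hence it has at least two steps between $j-1$ and $j$.

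Such a step in the first half of the walk corresponds to a circle through $p$, $q$ and a third point of $S$ with exactly $j-1$ points strictly inside. In the second half it corresponds to such a circle with exactly $j-1$ points strictly outside. Each circle through three points arises from three pairs. Summing over all pairs and using Observation~\ref{obs:count}, we get
\[
2\binom n2\le 3\cdot 2j(n-1-j). \qedhere
\]
\end{proof}

Again let $h=\lceil 2n/9\rceil$. If $n\le4$, then $h+1=2$, and every pair has depth at least $2$. So assume that $n\ge5$. Then $1\le h-1\le(n-1)/2$, and Lemma~\ref{lem:lower} with $j=h-1$ shows that $f(n)\ge h+1$ whenever
\begin{equation}\label{eq:exact}
n(n-1)-6(h-1)(n-h)>0 .
\end{equation}
For $n=9k$ we have $h=2k$, and the left side of~\eqref{eq:exact} equals $3k(11-k)$. This is positive for $1\le k\le10$.

Next, the values $h=2,3,4,5$ correspond to the ranges $5\le n\le9$, $10\le n\le13$, $14\le n\le18$ and $19\le n\le22$. Within a range, replacing $n$ by $n+1$ increases the left side of~\eqref{eq:exact} by $2n-6(h-1)>0$. For $n=5,10,14,19$ the left side equals $2,6,2,6$, respectively. So~\eqref{eq:exact} holds for all $5\le n\le22$. This completes the proof of Theorem~\ref{thm:main}.

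\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

\begin{claim}\label{cl:disks}
The points and disks of Section~\ref{sec:disks} satisfy the following for every $i$.
\begin{enumerate}
\item The point $u_i$ is on the boundary of $A_i$ and in the interior of $A_{i+1}$.
\item The point $v_i$ is on the boundary of $A_i$ and in the interiors of $B_i$ and $B_{i+2}$.
\item The point $z_i$ is on the boundary of $B_i$ and in the interior of $A_{i+2}$.
\end{enumerate}
Each of these points lies outside all the disks that are not listed for it.
\end{claim}

\begin{proof}
By rotational symmetry we may take $i=0$. The values of the six defining functions are as follows.
\[
\begin{array}{c|r|rrr|rrr}
\xi & |\xi|^2 & \alpha_0 & \alpha_1 & \alpha_2 & \beta_0 & \beta_1 & \beta_2\\ \hline
u_0=(5,6,-11) & 182 & 0   & -72 & 1152 & 132 & 168 & 102\\
v_0=(3,2,-5)  & 38  & 0   & 72  & 576  & -8  & 4   & -26\\
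z_0=(-6,1,5)  & 62  & 672 & 168 & -120 & 0   & 6   & 36
\end{array}
\]
Their signs are as claimed.
\end{proof}

Apply Observation~\ref{obs:roll} to $A_i$ and its boundary points $u_i,v_i$, with $m=2k$. This gives copies $A_i^j$ of $A_i$ and points $u_i^j,v_i^j$, for $1\le j\le 2k$. Apply it also to $B_i$, the point $z_i$ and any other boundary point, with $m=k$. This gives copies $B_i^j$ of $B_i$ and points $z_i^j$, for $1\le j\le k$. Let $D$ be the set of these $9k$ copies, and let $P$ be the set of all the points $u_i^j$, $v_i^j$ and $z_i^j$.

Take the copies and points so close to the originals that all the interior and exterior relations of Claim~\ref{cl:disks} persist. The disks of $D$ that contain a given point of $P$ are then exactly the following.
\begin{itemize}
\item For $u_i^j$: the disk $A_i^j$ and all $2k$ copies of $A_{i+1}$.
\item For $v_i^j$: the disk $A_i^j$, all $k$ copies of $B_i$, and all $k$ copies of $B_{i+2}$.
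\item For $z_i^j$: the disk $B_i^j$ and all $2k$ copies of $A_{i+2}$.
\end{itemize}
So every point of $P$ lies in exactly $2k+1$ disks.

It remains to check that every two disks share a point of $P$. Two copies of $A_i$ share $u_{i-1}^1$. The disk $A_i^j$ shares $u_i^j$ with every copy of $A_{i+1}$, and it shares $v_i^j$ with every copy of $B_i$ and of $B_{i+2}$. With $B_{i+1}^l$ it shares $z_{i+1}^l$. Finally, any two copies of the disks $B_0,B_1,B_2$ are among the copies of $B_i$ and $B_{i+2}$ for some $i$, so they share $v_i^1$.

Four points of $P$ stab at most $8k+4$ disks, which is less than $9k$ for $k\ge5$. This completes the proof of Theorem~\ref{thm:stab}.

\section{Geometric Observations}\label{sec:obs}

\begin{Observation}\label{obs:shrink}
A disk that contains two distinct points $p$ and $q$ contains a disk that has both of them on its boundary.
\end{Observation}

\begin{proof}
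Shrink the disk towards its center until one of the points, say $p$, is on the boundary. Then shrink it by homotheties with center $p$ until $q$ is on the boundary too.
\end{proof}

\begin{Observation}\label{obs:roll}
Let $u$ and $v$ be distinct points on the boundary of a disk $d$, and let $m\ge1$. There are disks $d^1,\dots,d^m$, points $u^1,\dots,u^m$ and points $v^1,\dots,v^m$, arbitrarily close to $d$, $u$ and $v$, respectively, such that each of $u^j$ and $v^j$ lies in $d^l$ if and only if $j=l$.
\end{Observation}

\begin{proof}
Let $\ell_u$ and $\ell_v$ be the tangents to $d$ at $u$ and $v$. If they meet, then their common point differs from $u$ and $v$, and we let $\phi_1,\dots,\phi_m$ be homotheties centered at that point, with distinct ratios close to $1$. If they are parallel, we let $\phi_1,\dots,\phi_m$ be distinct short translations along them. Set $d^j=\phi_j(d)$, $u^j=\phi_j(u)$ and $v^j=\phi_j(v)$.

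Each $\phi_j$ maps $\ell_u$ to itself. So $u^1,\dots,u^m$ are distinct points of $\ell_u$, and $d^l\cap\ell_u=\{u^l\}$. The same argument applies to $v$.
\end{proof}

The last observation is well known from the theory of higher-order Voronoi diagrams~\cite{Lee}. We give a proof by the sampling method of Clarkson and Shor~\cite{CS}.

\begin{Observation}\label{obs:count}
Let $S$ be a set of $n\ge3$ points in general position. By a \emph{side} we mean a circle through three points of $S$, together with a choice of its open interior or its open exterior. For $0\le j\le n-3$, the number $e_j$ of sides that contain exactly $j$ points of $S$ is $2(j+1)(n-2-j)$.
\end{Observation}

\begin{proof}
Let $R\subseteq S$ have $r\ge3$ points. Exactly $2r-4$ sides are defined by three points of $R$ and contain no point of $R$. This is clear for $r=3$. For $r\ge4$, these sides correspond to the facets of the simplicial polytope with $r$ vertices obtained by lifting $R$ to a paraboloid. Summing over all $R$ of size $r$ gives
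\[
\sum_{j=0}^{n-r} e_j\binom{n-3-j}{r-3}=(2r-4)\binom nr ,\qquad r=3,\dots,n .
\]
This is a triangular system with ones on the diagonal, so it has a unique solution. The stated values solve it, since
\[
\sum_{j=0}^{n-r}2(j+1)(n-2-j)\binom{n-3-j}{r-3}
=2(r-2)\sum_{j=0}^{n-r}(j+1)\binom{n-2-j}{r-2}
=(2r-4)\binom nr .
\]
The last equality counts the $r$-subsets of $\{1,\dots,n\}$ by their second smallest element, $j+2$.
\end{proof}

\end{document}
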